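# Variance domination, Riesz capacity, and the symmetries of the variance order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bounded observable $A$ has variance at most that of a bounded observable $B$ in every state exactly when $A$ is a 1-Lipschitz function of $B$. We prove a quantitative form of this theorem for every commuting tuple $B$ of possibly unbounded observables. Up to absolute constants, the modulus of stability is the square root of a regularised Riesz capacity of the spectral measure. In particular, the exact theorem holds for $B$ if and only if a Riesz 2-capacity vanishes. It therefore holds for all commuting pairs, and it fails for some commuting triples. We also remove the continuity and separability hypotheses from the Gehér–Miheisi classification of variance order automorphisms, and extend that classification to von Neumann algebras and to unbounded observables.

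## 1. Introduction

### Previous results

Write $A\preceq B$ if the variance of $A$ is at most that of $B$ in every vector state. Gehér and Miheisi [GM, Theorems 2.1 and 2.3] proved two theorems about bounded self-adjoint operators on a complex Hilbert space $H$.

1. $A\preceq B$ holds if and only if $A=f(B)$ for a 1-Lipschitz function $f$. The variance inequality then holds in all mixed states.
2. Let $H$ be separable with $\dim H\ge3$, and let $\Phi$ be a bijection preserving $\preceq$ in both directions. If $\dim H=\infty$, assume also that $\Phi$ is continuous in a suitable vector topology. Then $\Phi(A)\in\pm\alpha UAU^*+\mathbb RI$ for a fixed $\alpha>0$ and a fixed unitary or antiunitary $U$.

The strongest form of the first theorem that I know is earlier, and is due to Magajna [M, Proposition 3.4 and Theorem 3.5]. There $B$ is a bounded normal operator, that is, a bounded commuting pair of observables. The operator $A$ is any bounded operator, with variance $\|Ax\|^2-|\langle Ax,x\rangle|^2$. I know of no previous improvement of the second theorem.

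### Notation

Throughout, $\dim H\geq2$, and $H$ need not be separable. Let $B=(B_1,\dots,B_d)$ be a tuple of possibly unbounded self-adjoint operators with commuting spectral measures. Let $E$ be their joint spectral measure and $K\subset\mathbb R^d$ its support. Put
$$
D=\bigcap_j\operatorname{dom}B_j,\qquad \mu_x(S)=\|E(S)x\|^2,\qquad m_\lambda(x)^2=\int|t-\lambda|^2\,d\mu_x(t)\quad(\lambda\in\mathbb R^d).
$$
For a unit vector $x$, the total standard deviation is
$$
s_x(B)=\Big(\sum_j\operatorname{Var}_x(B_j)\Big)^{1/2}=\min_\lambda m_\lambda(x).
$$
It is infinite exactly when $x\notin D$. For a self-adjoint $A$ and $\varepsilon\ge0$, write
$$
A\preceq_\varepsilon B\quad\text{if}\quad s_x(A)\le s_x(B)+\varepsilon\ \text{ for all unit vectors }x,
$$
and write $\preceq$ for $\preceq_0$. This condition forces $D\subset\operatorname{dom}A$. Using mixed states gives the same relation (Remark 4).

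Let $\operatorname{Lip}_1(K)$ be the set of real 1-Lipschitz functions on $K$. Since $s_x(B)^2=\frac12\iint|s-t|^2\,d\mu_x\,d\mu_x$, we have $f(B)\preceq B$ for $f\in\operatorname{Lip}_1(K)$. Hence $f(B)+T\preceq_\varepsilon B$ whenever $T=T^*$ and $\|T\|\le\varepsilon$. The converse is measured by
$$
\omega_\varepsilon(B)=\sup_{A\preceq_\varepsilon B}\ \inf_{f\in\operatorname{Lip}_1(K)}\|A-f(B)\|,
$$
where the norm is computed on $D$. The space $D$ is a core for $f(B)$. So if this norm is finite, then $A=f(B)+T$ with $T$ bounded, including equality of domains.

For a positive measure $\nu$, define its potential and its energy by
$$
U^\nu_\varepsilon(\lambda)=\int\frac{d\nu(t)}{|t-\lambda|^2+\varepsilon^2},\qquad \mathcal E_\varepsilon(\nu)=\int U_\varepsilon^\nu\,d\nu,
$$
with $1/0=\infty$. Finally, put
$$
\gamma_\varepsilon(B)=\sup_{\|x\|=1}\mathcal E_\varepsilon(\mu_x)^{-1/2}\in[0,\infty].
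$$
Thus $\gamma_0(B)^2$ is a Riesz 2-capacity of the spectral measure.

### New results

**Theorem A (stability).** *For every $d$, every commuting tuple $B$ and every $\varepsilon\ge0$,*
$$
\tfrac19\,\gamma_\varepsilon(B)\le\omega_\varepsilon(B)\le3\sqrt2\,\gamma_\varepsilon(B).
$$

**Theorem B (exact rigidity).** *The following are equivalent.*

- (a) *$\mathcal E_0(\mu_x)=\infty$ for every unit vector $x$.*
- (b) *Every linear map $A:D\to H$ with $\|Ax\|^2-|\langle Ax,x\rangle|^2\le s_x(B)^2$ for all unit $x\in D$ agrees on $D$ with $f(B)$ for some 1-Lipschitz $f:K\to\mathbb C$.*
- (c) *Every self-adjoint $A\preceq B$ equals $f(B)$ for some $f\in\operatorname{Lip}_1(K)$.*
- (d) *Every rank-one self-adjoint $A\preceq B$ commutes with $E$.*

*These conditions hold if $d\le2$, and also if $E$ is pure point. They fail if $d\ge3$ and $E$ has a nonzero absolutely continuous part.*

For bounded operators, the cases $d=1,2$ recover the Lipschitz characterisations in [GM] and [M]. Theorem A gives new information even for a single bounded observable, as the next result shows. "Sharp" means sharp up to an absolute constant factor.

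**Corollary C.** *Let $\varepsilon>0$ and $L=\operatorname{diam}K>0$.*

1. *If $d=1$ and $L<\infty$, then $\omega_\varepsilon(B)\le6\sqrt{\varepsilon(L+\varepsilon)}$. This is sharp whenever $K$ is an interval.*
2. *If $d=2$ and $L<\infty$, then $\omega_\varepsilon(B)\le11L/\sqrt{\log(1+L^2/\varepsilon^2)}$. This is sharp whenever $K$ is a disc.*
3. *If $K$ has $n$ points, then $\omega_\varepsilon(B)\le3\sqrt{2n}\,\varepsilon$. For each such $B$, this is sharp as $\varepsilon\to0$.*
4. *If $L=\infty$, then $\omega_\varepsilon(B)=\infty$.*

We turn to symmetries. For a nonzero von Neumann algebra $M$, let $\mathcal O(M)$ denote either $M_{sa}$ or the set of all self-adjoint operators affiliated with $M$. Fix one of these two meanings for all algebras. A *variance isomorphism* is a bijection $\Phi:\mathcal O(M)\to\mathcal O(N)$ such that
$$A\preceq C\iff\Phi(A)\preceq\Phi(C).$$

An *orthoisomorphism* is an order isomorphism $\theta$ between projection lattices with $\theta(P^\perp)=\theta(P)^\perp$. It preserves suprema, orthogonality and commutativity. If $A$ has spectral measure $E_A$, we may therefore define $\hat\theta(A)$ to be the self-adjoint operator with spectral measure $\theta\circ E_A$.

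**Theorem D (symmetries).** *Let $M,N$ be von Neumann algebras with $M\not\cong\mathbb C^2$ and $M\not\cong M_2(\mathbb C)$. A bijection $\Phi:\mathcal O(M)\to\mathcal O(N)$ is a variance isomorphism if and only if there are $\alpha>0$ and an orthoisomorphism $\theta$ such that*
$$
\Phi(A)\in\pm\alpha\,\hat\theta(A)+\mathbb RI\qquad\text{for all }A\in\mathcal O(M).
$$
*If $M$ and $N$ have no type $\mathrm I_2$ summand, then $\hat\theta$ agrees on $M_{sa}$ with a Jordan $\ast$-isomorphism. In particular, for $M=N=\mathcal B(H)$ with $\dim H\ge3$, every variance isomorphism satisfies*
$$\Phi(A)\in\pm\alpha UAU^*+\mathbb RI$$
*for a fixed unitary or antiunitary $U$.*

No continuity or separability is assumed. The two excluded algebras are true exceptions (Remark 7).

## 2. The upper bound

The first lemma turns a variance inequality into an inequality between quadratic forms. Its convexity step adapts the familiar Bloch-ball proof of the Toeplitz–Hausdorff theorem.

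**Lemma 1.** *Let $A:D\to H$ be linear, and let $q$ be a Hermitian quadratic form on $D$. Suppose that $\|Ax\|^2-|\langle Ax,x\rangle|^2\le q(x)$ for all unit $x\in D$. Then there is $c\in\mathbb C$ such that*
$$\|(A-c)x\|^2\le q(x)\qquad(x\in D).$$
*If $A$ is symmetric, $c$ can be taken real.*

*Proof.* Put $a(x)=\langle Ax,x\rangle$, $b(x)=\|Ax\|^2-q(x)$, and
$$
W=\{(a(x),r):x\in D,\ \|x\|=1,\ r\le b(x)\}\subset\mathbb C\times\mathbb R.
$$
We claim that $W$ is convex. Two unit vectors $x,y\in D$ lie in a two-dimensional subspace of $D$. The density matrices of this subspace form a three-dimensional ball whose boundary consists of the vector states. Both $a$ and $b$ extend to affine functions on this ball.

Let $\rho$ be a convex combination of the states of $x$ and $y$. Since $a$ takes values in $\mathbb R^2$, it is constant on some line through $\rho$. This line meets the ball in a possibly degenerate segment. One endpoint of the segment is a vector state $z$ with $a(z)=a(\rho)$ and $b(z)\ge b(\rho)$. This proves the claim.

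By hypothesis, $W$ is disjoint from the open convex set $\Omega=\{(\zeta,r):r>|\zeta|^2\}$. Hence there is a nonzero functional $\ell(\zeta,r)=\beta r-2\operatorname{Re}(\bar c\zeta)$ with $\sup_W\ell\le\inf_\Omega\ell$. Since $\ell$ is bounded below on $\Omega$, we have $\beta>0$, and we normalise to $\beta=1$. Then $\inf_\Omega\ell=-|c|^2$, so
$$
b(x)-2\operatorname{Re}(\bar c\,a(x))+|c|^2\le0
$$
for all unit $x\in D$. This is the required inequality. For symmetric $A$, use $\|(A-\operatorname{Re}c)x\|\le\|(A-c)x\|$. ∎

The next lemma is a quantitative relative of Putnam's theorem [P] that $\bigcap_{\lambda\in\mathbb C}\operatorname{ran}(N-\lambda)=\{0\}$ for a normal operator $N$.

**Lemma 2.** *Let $T:D\to H$ be linear, and suppose that*
$$
\|Tx\|^2\le m_\lambda(x)^2+\varepsilon^2\|x\|^2\qquad(x\in D,\ \lambda\in K).\tag{1}
$$
*Then $\|T\|\le\gamma_\varepsilon(B)$.*

*Proof.* Put $T_n=TE(\{|t|\le n\})$. By (1), $T_n$ is bounded, $T_n$ also satisfies (1), and $T_nx\to Tx$ for $x\in D$. It therefore suffices to show that $\|z\|\le\gamma_\varepsilon(B)$ whenever $z=T_n^*y$ with $\|y\|=1$.

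Fix $\lambda\in K$ and $\eta>\varepsilon$, and let $x=(|B-\lambda|^2+\eta^2)^{-1}z\in D$. Then
$$
U^{\mu_z}_\eta(\lambda)=\langle x,z\rangle\le\|T_nx\|
\le\left(\int\frac{|t-\lambda|^2+\varepsilon^2}{(|t-\lambda|^2+\eta^2)^2}\,d\mu_z(t)\right)^{1/2}
\le U^{\mu_z}_\eta(\lambda)^{1/2}.
$$
The left side is finite, so it is at most $1$. Letting $\eta\downarrow\varepsilon$ gives $U_\varepsilon^{\mu_z}\le1$ on $K$, and hence $\mathcal E_\varepsilon(\mu_z)\le\|z\|^2$. For $z\ne0$ this says $\mathcal E_\varepsilon(\mu_{z/\|z\|})\le\|z\|^{-2}$. Thus $\|z\|\le\gamma_\varepsilon(B)$. ∎

**Proposition 3.** *Let $A:D\to H$ be linear, with*
$$\|Ax\|^2-|\langle Ax,x\rangle|^2\le(s_x(B)+\varepsilon)^2$$
*for all unit $x\in D$. Assume that $A$ is symmetric or that $\varepsilon=0$. Then there is a 1-Lipschitz function $f$ on $K$, real if $A$ is symmetric, with $\|A-f(B)\|\le3\sqrt2\,\gamma_\varepsilon(B)$.*

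*Proof.* We use the elementary identity
$$
(r+\varepsilon)^2=\inf_{0<p<1}\Big(\frac{r^2}p+\frac{\varepsilon^2}{1-p}\Big)\qquad(r\ge0).\tag{2}
$$
Since $s_x(B)\le m_\lambda(x)$, Lemma 1 gives, for each $\lambda\in\mathbb R^d$ and $p\in(0,1)$, a scalar $c(\lambda,p)$ with
$$
\|(A-c(\lambda,p))x\|^2\le\frac{m_\lambda(x)^2}p+\frac{\varepsilon^2}{1-p}\qquad(x\in D,\ \|x\|=1).\tag{3}
$$

For $t\in K$, choose unit vectors $u_n$ in the spectral subspaces of the balls of radius $1/n$ about $t$. Then $m_\lambda(u_n)\to|t-\lambda|$ for every $\lambda$. By (3), the sequence $\langle Au_n,u_n\rangle$ is bounded. Let $a(t)$ be one of its limit points. Then, for all $\lambda$ and $p$,
$$
|a(t)-c(\lambda,p)|^2\le\frac{|t-\lambda|^2}p+\frac{\varepsilon^2}{1-p}.\tag{4}
$$
Apply (4) to $t,t'\in K$ with $\lambda=(t+t')/2$, and take the infimum over $p$. By (2),
$$
|a(t)-a(t')|\le|t-t'|+2\varepsilon.
$$
If $\varepsilon=0$, take $f=a$. Otherwise $a$ is real, and we use McShane's formula
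$$f(t)=\varepsilon+\inf_{t'\in K}\big(a(t')+|t-t'|\big).$$
In both cases $f$ is 1-Lipschitz and $|f-a|\le\varepsilon$ on $K$.

Let $\lambda\in K$ and let $x\in D$ be a unit vector. Put $c=c(\lambda,\frac12)$ and $h=(m_\lambda(x)^2+\varepsilon^2)^{1/2}$. By (3) and (4),
$$
\begin{aligned}
\|(A-f(B))x\|&\le\|(A-c)x\|+|c-a(\lambda)|+|a(\lambda)-f(\lambda)|+\|(f(\lambda)-f(B))x\|\\
&\le\sqrt2\,h+\sqrt2\,\varepsilon+\varepsilon+m_\lambda(x)\ \le\ 3\sqrt2\,h.
\end{aligned}
$$
Now apply Lemma 2 to $(A-f(B))/(3\sqrt2)$. ∎

This proves the upper bound in Theorem A.

**Remark 4.** If $A\preceq_\varepsilon B$, then $s_\rho(A)\le s_\rho(B)+\varepsilon$ for every density operator $\rho$, where $s_\rho$ is the total standard deviation in the state $\rho$. Indeed, suppose that $s_\rho(B)<\infty$, and write $\rho=\sum_k w_k|x_k\rangle\langle x_k|$ with unit vectors $x_k$ and $w_k>0$. Then each $x_k$ lies in $D$. Let $\lambda$ be the mean of $B$ in $\rho$. Averaging (3) gives $s_\rho(A)^2\le s_\rho(B)^2/p+\varepsilon^2/(1-p)$, and (2) finishes the argument.

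## 3. The lower bound and the consequences

### The lower bound in Theorem A

Let $x$ be a unit vector with $e:=\mathcal E_\varepsilon(\mu_x)<\infty$. We must show that $\omega_\varepsilon(B)\ge1/(9\sqrt e)$.

We first pass to a measure with bounded potential, by a standard truncation from potential theory. The set $G=\{U_\varepsilon^{\mu_x}\le2e\}$ is closed by Fatou's lemma, and $\mu_x(G)\ge\frac12$ by Markov's inequality. Put
$$v=E(G)x/\|E(G)x\|,\qquad \nu=\mu_v.$$
Then $\nu$ is carried by $G$ and $\nu\le2\mu_x$, so $U^\nu_\varepsilon\le4e$ on $G$. For any $\lambda\in\mathbb R^d$, let $\lambda'$ be a nearest point of $G$. Then $|t-\lambda'|\le2|t-\lambda|$ for $t\in G$, so
$$
U_\varepsilon^\nu(\lambda)\le4U^\nu_\varepsilon(\lambda')\le16e.
$$

Let $u\in D$ be a unit vector, and let $\lambda$ be the mean of $\mu_u$. For $\eta>\varepsilon$ put $w(t)=(|t-\lambda|^2+\eta^2)^{1/2}$. Apply Cauchy–Schwarz to $\langle u,v\rangle=\langle w(B)u,w(B)^{-1}v\rangle$ and let $\eta\downarrow\varepsilon$. This gives
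$$
|\langle u,v\rangle|^2\le\big(s_u(B)^2+\varepsilon^2\big)\sup_{\mathbb R^d}U_\varepsilon^{\nu}.\tag{5}
$$
Define $A=\frac1{4\sqrt e}|v\rangle\langle v|$. By (5), $s_u(A)\le\|Au\|\le s_u(B)+\varepsilon$, so $A\preceq_\varepsilon B$.

*Case 1: no atom of $\nu$ has mass greater than $2/3$.* Then there is a Borel set $S$ with $\frac13\le\nu(S)\le\frac23$. If some atom has mass at least $\frac13$, take that atom. Otherwise partition $\mathbb R^d$ into countably many sets of mass less than $\frac13$, and take the first partial union of mass at least $\frac13$.

Every $f(B)$ commutes with $E(S)$. Therefore
$$
\|A-f(B)\|\ge\|E(S)AE(S)^\perp\|=\frac{\sqrt{\nu(S)(1-\nu(S))}}{4\sqrt e}\ge\frac{\sqrt2}{12\sqrt e}>\frac1{9\sqrt e}.
$$

*Case 2: some atom has mass greater than $2/3$.* At that atom $U_\varepsilon^\nu\le4e$, which forces $\varepsilon>(6e)^{-1/2}$. Since $\dim H\ge2$, some projection $P\ne0,I$ commutes with $E$. Choose unit vectors $y\in PH$ and $z\in P^\perp H$, and put
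$$A'=\varepsilon\big(|y\rangle\langle z|+|z\rangle\langle y|\big).$$
Then $\|A'\|=\varepsilon$, so $A'\preceq_\varepsilon B$. For every $f$,
$$\|A'-f(B)\|\ge\|PA'P^\perp\|=\varepsilon>\frac1{9\sqrt e}.$$
This completes the proof of Theorem A. ∎

### Proof of Corollary C

The measures $\mu_x$ with $\|x\|=1$ are weakly dense in the probability measures on $K$. To approximate a finite sum $\sum p_j\delta_{t_j}$, take $x=\sum\sqrt{p_j}\,u_j$, with unit vectors $u_j$ in the spectral subspaces of small disjoint balls about the $t_j$. For $\varepsilon>0$ the energy kernel is bounded and continuous. Hence $\gamma_\varepsilon(B)^{-2}$ is the infimum of $\mathcal E_\varepsilon(\nu)$ over all probability measures $\nu$ on $K$. By Theorem A, it suffices to estimate this infimum.

If $K$ is partitioned into $N$ Borel sets of diameter at most $r$, then Cauchy–Schwarz gives
$$
(\nu\times\nu)\{|s-t|\le r\}\ge1/N.\tag{6}
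$$

*Part 1.* Take $r=\varepsilon$ and $N\le1+L/\varepsilon$. Then $\mathcal E_\varepsilon(\nu)\ge1/(2\varepsilon(L+\varepsilon))$. The uniform measure on an interval of length $L$ has energy at most $\min\{\pi/(L\varepsilon),\varepsilon^{-2}\}$, which proves sharpness.

*Part 2.* The set $K$ lies in a square of side $L$. For $0<r\le L$ we may therefore take $N\le\lceil\sqrt2L/r\rceil^2\le6L^2/r^2$. So the left side of (6) is at least $\frac16\min\{1,r^2/L^2\}$ for every $r$. Since the kernel decreases with distance, the layer-cake formula gives
$$
\mathcal E_\varepsilon(\nu)\ge\frac1{6L^2}\int_0^L\frac{2r\,dr}{r^2+\varepsilon^2}=\frac{\log(1+L^2/\varepsilon^2)}{6L^2}.\tag{7}
$$
For the uniform measure on a disc of diameter $L$, polar coordinates about each point bound the energy by $4L^{-2}\log(1+L^2/\varepsilon^2)$.

*Part 3.* Taking $r=0$ in (6) gives $\mathcal E_\varepsilon(\nu)\ge1/(n\varepsilon^2)$. For the uniform measure on $K$, we have $\varepsilon^2\mathcal E_\varepsilon(\nu)\to1/n$ as $\varepsilon\to0$.

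*Part 4.* For every $n$, the uniform measure on $n$ sufficiently distant points of $K$ has energy at most $2/(n\varepsilon^2)$. ∎

### Proof of Theorem B

Proposition 3 with $\varepsilon=0$ gives (a)⇒(b). If $A$ is self-adjoint, the function in (b) is real and $D$ is a core for $f(B)$, so (b)⇒(c). The implication (c)⇒(d) is clear.

If (a) fails, run the lower bound construction with $\varepsilon=0$. Case 2 cannot occur. Case 1 gives a rank-one $A\preceq B$ that does not commute with $E(S)$, so (d) fails.

A probability measure on $\mathbb R^2$, or on $\mathbb R\subset\mathbb R^2$, gives positive mass to some bounded set. Apply (7) to its normalised restriction and let $\varepsilon\to0$. This shows that $\mathcal E_0$ is infinite, so (a) holds for $d\le2$. Any measure with an atom also has $\mathcal E_0=\infty$, which settles the pure point case.

Finally, suppose that $d\ge3$ and $E$ has a nonzero absolutely continuous part. Then some $\mu_x$ with $\|x\|=1$ has a bounded, compactly supported density. Its energy is finite because $|t|^{-2}$ is locally integrable. ∎

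**Example.** Let $H$ be $L^2$ of the unit ball in $\mathbb R^3$, with normalised volume. Let $B_1,B_2,B_3$ be multiplication by the coordinates, and let $P$ be the projection onto the constants. The potential $U_0$ of normalised volume is largest at the origin, where it equals $3$. By (5) and Remark 4,
$$
\tfrac13\operatorname{Var}_\rho(P)\le\operatorname{Var}_\rho(B_1)+\operatorname{Var}_\rho(B_2)+\operatorname{Var}_\rho(B_3)
$$
in every state $\rho$. Yet $P$ commutes with none of the $B_j$.

## 4. Proof of Theorem D

We use two published results. Combining them in this way follows Döring and Harding [DH].

- **Harding–Navara** [HN, Theorem 4.1]. Let $F$ be an isomorphism between the inclusion posets of Boolean subalgebras of two orthomodular lattices. Then there is an isomorphism $\theta$ of the orthomodular lattices with $F(X)=\theta(X)$ for every Boolean subalgebra $X$.
- **Dye** [D], in the form stated in [DH, §2]. An orthoisomorphism between the projection lattices of von Neumann algebras without type $\mathrm I_2$ summands extends to a Jordan $\ast$-isomorphism.

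### Recovering spectral distances from the order

By Theorem B with $d=1$, the relation $A\preceq C$ holds exactly when $A$ is a 1-Lipschitz function of $C$, also for unbounded operators. Write $A\sim C$ if $A\preceq C\preceq A$. In that case the function is an isometry on $\sigma(C)$. So $A\sim C$ means $A\in\pm C+\mathbb RI$.

All projections below belong to the algebra under consideration. Commuting with $A$ means commuting with $E_A$. For a nonzero projection $P$ commuting with $A$, let $\sigma_P(A)$ be the spectrum of $A$ on the range of $P$. For two such projections, put
$$
\delta_A(P,Q)=\operatorname{dist}\big(\sigma_P(A),\sigma_Q(A)\big).
$$
We record two facts.

**(F1)** *If $A\preceq C$ and the nonzero projections $P,Q$ commute with $C$, then $\delta_A(P,Q)\le\delta_C(P,Q)$.*

Indeed, $A=f(C)$ implies $f(\sigma_P(C))\subset\sigma_P(A)$, and likewise for $Q$.

**(F2)** *For $P\ne0,I$ and $t>0$, we have $tP\preceq C$ if and only if $P$ commutes with $C$ and $\delta_C(P,P^\perp)\ge t$.*

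If $tP\preceq C$, then $P$ is a function of $C$, and (F1) applies. Conversely, use the function equal to $t$ on $\sigma_P(C)$ and to $0$ on $\sigma_{P^\perp}(C)$.

The next lemma adapts the construction in [GM, Lemma 4.1].

**Lemma 5.** *Let $R$ be a projection commuting with $A\in\mathcal O(M)$, and let $r,n>0$. There is $C\in\mathcal O(M)$ such that:*

- *$A\preceq C$ and $rR\preceq C$;*
- *$C$ commutes with every projection that commutes with $A$ and $R$;*
- *$C=A$ on the range of $R^\perp E_A((-n,n))$.*

*In particular, for any $r>0$, a projection $R$ commutes with $A$ if and only if $A$ and $rR$ have a common upper bound.*

*Proof.* Partition $\mathbb R$ into $(-n,n)$ and half-open intervals of length one. List the nonzero projections $RE_A(J)$ and $R^\perp E_A(J)$, for $J$ in this partition, as $Z_1,Z_2,\dots$. Put $R^\perp E_A((-n,n))$ first if it is nonzero. The list is finite if $A$ is bounded.

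The sets $S_k=\sigma_{Z_k}(A)$ are compact. Set $\tau_1=0$. Choose $\tau_k$ inductively so that $S_k+\tau_k$ lies to the right of all earlier sets $S_j+\tau_j$, at distance at least
$$r+\operatorname{diam}(S_1\cup\dots\cup S_k).$$
Let $C=\bigoplus_k(A+\tau_k)Z_k$. Its spectrum is $\bigcup_k(S_k+\tau_k)$.

On $S_k+\tau_k$, let $f(s)=s-\tau_k$, and let $g(s)$ be the value, $0$ or $r$, of $rR$ on the range of $Z_k$. By the choice of the gaps, $f$ and $g$ are 1-Lipschitz. Also $f(C)=A$ and $g(C)=rR$. The other two properties follow from the construction. The converse in the last assertion holds because two functions of one operator commute. ∎

The following lemma is what makes continuity unnecessary. An observable with connected spectrum dominates no nonscalar observable of finite spectrum. We therefore use upper bounds to recover its spectral distances.

**Lemma 6.** *Let $P,Q$ be nonzero orthogonal projections commuting with $A\in\mathcal O(M)$. Put $R=I-P-Q$, and let $t>0$. Then $t\le\delta_A(P,Q)$ if and only if*
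$$
\exists r>0\ \ \forall C\in\mathcal O(M):\qquad \big(A\preceq C\ \text{ and }\ rR\preceq C\big)\ \Longrightarrow\ tP\preceq C.\tag{8}
$$

*Proof.* Suppose that $t\le\delta_A(P,Q)$. Take $r=t$, and let $C$ be an upper bound of $A$ and $tR$. Since $\sigma_P(A)$ and $\sigma_Q(A)$ are disjoint,
$$P=R^\perp E_A(\sigma_P(A)).$$
Both factors are spectral projections of $C$, so $P,Q,R$ commute with $C$. By (F1), $\delta_C(P,Q)\ge t$. If $R\ne0$, then also $\delta_C(P,R)\ge\delta_{tR}(P,R)=t$. Hence $\delta_C(P,P^\perp)\ge t$, and (F2) gives $tP\preceq C$.

Conversely, let $r$ be as in (8), and take $a\in\sigma_P(A)$ and $a'\in\sigma_Q(A)$. Apply Lemma 5 with $n>\max(|a|,|a'|)$. The resulting $C$ commutes with $P$ and $Q$. It agrees with $A$ on the range of $(P+Q)E_A((-n,n))$, so $a\in\sigma_P(C)$ and $a'\in\sigma_Q(C)$. By (8) we have $tP\preceq C$, and (F2) gives $|a-a'|\ge t$. ∎

### The classification

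For any orthoisomorphism $\theta$, the map $\hat\theta$ is a bijection commuting with functional calculus. So every bijection of the form in Theorem D is a variance isomorphism.

Conversely, let $\Phi$ be a variance isomorphism. The scalars are the least elements, so $\Phi$ maps scalars onto scalars. This settles the case $M\cong\mathbb C$, which we now exclude.

**Step 1: two-point spectra.** This step follows [GM]. The observables with two-point spectrum are those equivalent to some $tP$ with $t>0$ and $P\ne0,I$. By (F2), two of these satisfy $tP\preceq sQ$ exactly when $Q\in\{P,P^\perp\}$ and $t\le s$. Their classes thus form mutually incomparable rays, indexed by the pairs $\{P,P^\perp\}$.

A nonscalar $A$ has two-point spectrum if and only if any two elements below it are comparable. Necessity follows from the description just given. For sufficiency, suppose that $a<b<c$ lie in $\sigma(A)$. Then $\max(A,b)$ and $\min(A,b)$ lie below $A$, and neither is a continuous function of the other.

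So $\Phi$ maps rays onto rays. It induces a bijection $F$ between the pairs of nontrivial complementary projections in $M$ and in $N$. It also induces increasing bijections $\xi_P=\xi_{P^\perp}$ of $[0,\infty)$ such that
$$
\Phi(tP)\sim\xi_P(t)P',\qquad\text{where } \{P',P'^\perp\}=F\{P,P^\perp\}.
$$

**Step 2: the orthoisomorphism.** Let $F$ act, pair by pair, on sets of projections that contain $0,I$ and are closed under complements, with the pair $\{0,I\}$ sent to $\{0,I\}$. For $C\in\mathcal O(M)$, put
$$
X_C=\{P:\ tP\preceq C\text{ for some }t>0\}.
$$
These are the $\{0,1\}$-valued Lipschitz functions of $C$, so $X_C$ is a Boolean algebra of projections. By Step 1, $F(X_C)=X_{\Phi(C)}$.

A finite Boolean subalgebra with atoms $P_j$ equals $X_C$ for $C=\sum_j jP_j$. Every Boolean subalgebra is a directed union of finite ones. Hence $F$ maps Boolean subalgebras to Boolean subalgebras, and so does $F^{-1}$. The Harding–Navara theorem gives an orthoisomorphism $\theta$ inducing $F$. Considering the subalgebras $\{0,P,P^\perp,I\}$, we obtain
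$$
\Phi(tP)\sim\xi_P(t)\,\theta(P)\qquad(t\ge0,\ P\ne0,I).\tag{9}
$$

**Step 3: transport of spectral distances.** By (9) and Lemma 5,
$$
P\text{ commutes with }A\iff\theta(P)\text{ commutes with }\Phi(A).\tag{10}
$$
Let $P,Q$ be nonzero orthogonal projections commuting with $A$. By (9), condition (8) holds for $(A,P,Q,t)$ exactly when it holds for $(\Phi(A),\theta P,\theta Q,\xi_P(t))$. Lemma 6 therefore gives
$$
\delta_{\Phi(A)}(\theta P,\theta Q)=\xi_P\big(\delta_A(P,Q)\big).\tag{11}
$$

**Step 4: $\xi_P$ does not depend on $P$.** Let $P,Q\neq0,I$. If $P\perp Q$, take $A=tP$ in (11). The symmetry of $\delta$ gives $\xi_P=\xi_Q$. Since $\xi_Q=\xi_{Q^\perp}$, the same holds when $P\le Q$. It then holds for all commuting $P,Q$, since these are either orthogonal or both dominate $PQ\ne0$.

If $P$ and $Q$ do not commute, it suffices to find a nontrivial projection commuting with both. The operator $(P-Q)^2$ commutes with both. If it is nonscalar, take one of its nontrivial spectral projections.

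Otherwise $QP=P+Q-PQ-cI$ for a scalar $c$. The span of $I,P,Q,PQ$ is then a noncommutative unital $C^*$-algebra of dimension at most four, so it is a copy of $M_2(\mathbb C)$. Consequently $M\cong M_2(\mathbb C)\otimes M_0$, where $M_0$ is the relative commutant of this copy. Since $M\not\cong M_2(\mathbb C)$, the algebra $M_0$ contains a nontrivial projection, as required.

Write $\xi$ for the common function. It is continuous, being an increasing bijection of $[0,\infty)$.

**Step 5: arbitrary observables.** Fix $A\in\mathcal O(M)$. By (10), the spectral measures of $\hat\theta(A)$ and $\Phi(A)$ commute. Let $\Sigma\subset\mathbb R^2$ be the support of their joint spectral measure.

Take distinct points $(a,b),(a',b')\in\Sigma$, and disjoint open squares of side $2\eta$ centred at them. The joint spectral projections of these squares are nonzero and orthogonal. Write them as $\theta P$ and $\theta Q$. By (10), $P$ and $Q$ commute with $A$. By the definition of $\hat\theta$,
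$$P\le E_A((a-\eta,a+\eta)),\qquad Q\le E_A((a'-\eta,a'+\eta)).$$
So $\delta_A(P,Q)$ is within $2\eta$ of $|a-a'|$. Likewise, $\delta_{\Phi(A)}(\theta P,\theta Q)$ is within $2\eta$ of $|b-b'|$. Letting $\eta\to0$ in (11), we get
$$
|b-b'|=\xi(|a-a'|)\qquad\text{for all }(a,b),(a',b')\in\Sigma.\tag{12}
$$

Since $M$ is none of $\mathbb C,\mathbb C^2,M_2(\mathbb C)$, it contains three nonzero orthogonal projections with sum $I$. Given $s,t>0$, choose $A$ with spectrum $\{0,s,s+t\}$. By (12), there are three real numbers with mutual distances $\xi(s)$, $\xi(t)$ and $\xi(s+t)$. The last of these is the largest, so
$$\xi(s+t)=\xi(s)+\xi(t).$$
Hence $\xi(t)=\alpha t$ for some $\alpha>0$.

For arbitrary $A$, equation (12) now shows that $\Sigma$ lies on a line $b=\pm\alpha a+c$. By the spectral theorem,
$$\Phi(A)=\pm\alpha\,\hat\theta(A)+cI.$$

If there are no type $\mathrm I_2$ summands, Dye's theorem extends $\theta$ to a Jordan $\ast$-isomorphism $J$. Uniform approximation by spectral step functions gives $\hat\theta=J$ on $M_{sa}$. Finally, a Jordan $\ast$-automorphism of $\mathcal B(H)$ is a $\ast$-automorphism or a $\ast$-antiautomorphism [K]. On self-adjoint operators it is therefore conjugation by a unitary or antiunitary $U$. Applying this to spectral projections gives $\hat\theta(A)=UAU^*$ for unbounded $A$ as well. ∎

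**Remark 7.** In $\mathbb C^2$ and $M_2(\mathbb C)$, every nonscalar observable has two-point spectrum, so Step 1 describes the whole order. The automorphisms of the poset of classes are exactly the permutations of the rays combined with arbitrary increasing reparametrisations of each ray. Thus the conclusion of Theorem D fails for these two algebras.
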